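\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A negative solution to the Brelot--Choquet problem\\
on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brelot--Choquet problem asks whether almost every Green line
converges to a point of the Martin boundary. We construct a regular
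hyperbolic Riemann surface on which, for every choice of pole, almost
no Green line converges. Its Martin boundary is a circle of minimal
points, and for one pole every regular Green line accumulates on the
whole circle. The surface consists of two cylinders glued along slits,
with a twist that changes slowly towards the boundary. Hasumi proved
that convergence holds on a regular surface when the critical values
of the Green function are summable. In our example these values can be
taken from any prescribed nonsummable sequence decreasing to zero, so
his condition is sharp. We also show that every bounded harmonic
function on the surface oscillates between its infimum and its
supremum along almost every Green line from the distinguished pole.
\end{abstract}

\section{Introduction and statement of the result}

Let $R$ be a hyperbolic Riemann surface, and let $g(x,y)$ be its Green
function, with singularity $-\log|\zeta|$ in a local coordinate.
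A \emph{Green line} from $x$ is a maximal orthogonal trajectory of the
level curves of $g(x,\cdot)$ that issues from $x$ and contains no
critical point. It is \emph{regular} if $g(x,\cdot)$ tends to zero
along it. The lines from $x$ are indexed by their initial direction,
and ``almost every'' refers to angular measure on the directions.
For a base point $o\in R$, the Martin kernel is
\begin{equation}\label{eq:martin}
 K(x,y)=\frac{g(x,y)}{g(o,y)}.
\end{equation}
A curve that leaves every compact set converges in the Martin
compactification exactly when $K(x,\cdot)$ has a limit along it for
each $x$. The surface is called \emph{regular} if
$\{g(o,\cdot)\ge c\}$ is compact for every $c>0$.

Brelot and Choquet \cite{BC} developed the theory of Green lines on
Green spaces, a class that includes all hyperbolic Riemann surfaces.
These lines generalize the radii of the disk, while the Martin boundary
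generalizes its circumference. The question whether almost every Green
line converges to a Martin boundary point is known as the
Brelot--Choquet problem; see \cite[Chapter~VI]{HasumiBook}.

There are positive results in two directions. The first concerns the
Dirichlet integral. Godefroid \cite{Godefroid} showed that
Dirichlet-finite functions have limits along almost every Green line,
and Maeda \cite{Maeda} proved that almost every Green line converges
in the Kuramochi compactification. This work was continued by Nakai
and Sario \cite{NS} and by Ikegami \cite{Ikegami}. It does not decide
the Martin problem, since the quotients \eqref{eq:martin} need not be
Dirichlet-finite near the ideal boundary.

The second direction restricts the surface. A regular surface is of
\emph{Parreau--Widom type} if
\begin{equation}\label{eq:PW}
 \sum_{c}g(o,c)<\infty,
\end{equation}
where $c$ runs over the critical points of $g(o,\cdot)$, counted with
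multiplicity. Hasumi proved that on such a surface almost every Green
line converges in the Martin compactification
\cite{Hasumi76}, \cite[Chapter~VI]{HasumiBook}. We know of no earlier
answer for general Riemann surfaces. We show that the answer is
negative, however slowly the series \eqref{eq:PW} is allowed to diverge.

\begin{theorem}\label{thm:main}
Let $a_1\ge a_2\ge\cdots>0$ satisfy $a_j\to0$ and $\sum_j a_j=\infty$.
There are a regular hyperbolic Riemann surface $R$ and a point $o\in R$
with the following properties.
\begin{enumerate}
\item[(i)] The Martin boundary of $R$ is homeomorphic to a circle, and
all its points are minimal.
\item[(ii)] Every regular Green line from $o$ accumulates at every
point of the Martin boundary.
\item[(iii)] For every $x\in R$, almost every Green line from $x$ has
no limit in the Martin compactification.
\item[(iv)] The critical values of $g(o,\cdot)$, counted with
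multiplicity, form a subsequence of $(a_j)$.
\end{enumerate}
\end{theorem}

The example rests on the fact that $\sum1/n$ diverges, whereas
$\sum\pm1/n$ converges for almost every choice of signs. The surface is
a chain of two-sheeted layers. In passing to the $n$th layer, an angular
coordinate changes by $1/n$ on one sheet and by $-1/n$ on the other.
A Green line from $o$ stays on one sheet, so its increments all have the
same sign. Harmonic functions average over the two signs at every step.

The proof has three parts. Rings of branch points force harmonic
functions to be nearly equal on the two sheets. This reduces the Martin
kernel to a convergent product of convolution operators and identifies
the boundary. A flux estimate then shows that Green lines from an
arbitrary pole change sheets too rarely to converge.

Two ideas come from earlier work. Gluing many slits to force a symmetry
on harmonic functions is a classical device of T\^oki and Sario in the
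classification of Riemann surfaces; see \cite{Toki,SN}. The fact that a
long product of slowly turning projections can move a vector with little
loss underlies the divergent products of Paszkiewicz \cite{Pasz} and,
for conditional expectations, of Komisarski \cite{Kom}. We use these
ideas but no results from those papers.

Section~\ref{sec:complete} deduces that \eqref{eq:PW} is the exact
threshold for convergence, and that Fatou's theorem fails along Green
lines for every nonconstant bounded harmonic function on $R$.

\section{Green lines and harmonic functions on a cylinder}
\label{sec:prelim}

Write $\T=\R/2\pi\Z$, and let $\|\cdot\|$ be the supremum norm on
$C(\T)$. The letter $C$ denotes absolute constants.

We use the following standard facts; see \cite{CC,HasumiBook,SN}.
The Green function is the increasing limit of the Green functions of an
exhaustion. The Martin boundary is the set of limits of $K(\cdot,y_i)$
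along sequences $y_i$ leaving every compact set, with the topology of
locally uniform convergence. Every positive harmonic function is the
integral of these limits against a finite positive measure.

Let $R$ be regular, put $G=g(x,\cdot)$, and let $\gamma_\alpha$ be the
Green line from $x$ with initial direction $\alpha\in\T$. Countably many
of these lines at most end at critical points, and the others are
regular. Their union, with $x$ removed, is an open set. On it the map
$(G,\alpha)$ is injective and $d\alpha=\pm{*dG}$, so $(G,\alpha)$ are
isothermal coordinates.

\begin{lemma}\label{lem:lines}
If $\Gamma\subset R\setminus\{x\}$ is a compact analytic curve, then
\begin{equation}\label{eq:crossings}
 \int_\T\#(\gamma_\alpha\cap\Gamma)\,d\alpha\le\int_\Gamma|{*dG}|.
\end{equation}
If $\omega$ is a continuous real $1$-form on an open set $U$ on which
$G\le c$, then
\begin{equation}\label{eq:variation}
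 \int_\T\int_{\gamma_\alpha\cap U}|\omega|\,d\alpha
 \le(2\pi c)^{1/2}\|\omega\|_{L^2(U)}.
\end{equation}
\end{lemma}

\begin{proof}
By the one-dimensional area formula, the left side of
\eqref{eq:crossings} is the integral of $|d\alpha|$ over the part of
$\Gamma$ covered by Green lines. For \eqref{eq:variation}, write
$\omega=A\,dG+B\,d\alpha$. The left side is the integral of $|A|$ over a
subset of $(0,c]\times\T$. Apply the Cauchy--Schwarz inequality and the
conformal invariance of the $L^2$ norm of a $1$-form.
\end{proof}

For $0<\tau\le1$ and $f\in C(\T)$, let $p(t,\xi)$ be the harmonic
function on $(0,\tau)\times\T$ with boundary values $0$ at $t=0$ and
$\tau f$ at $t=\tau$. Put $\Phi_\tau f=p/t$.

\begin{lemma}\label{lem:cylinder}
The function $\Phi_\tau f$ extends continuously to $t=0$, and
\begin{equation}\label{eq:Phi}
 |\Phi_\tau f|\le\|f\|,\qquad
 |\nabla\Phi_\tau f|\le C\|f\|/\tau\quad\text{for }t\le\tau/2.
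\end{equation}
For fixed $f$, one has $\sup_{t,\xi}|\Phi_\tau f(t,\xi)-f(\xi)|\to0$ as
$\tau\to0$. The operator $P_\tau f=\Phi_\tau f(0,\cdot)$ is a
contraction of $C(\T)$ with Fourier multiplier
$\nu\tau/\sinh(\nu\tau)$, read as $1$ for $\nu=0$.
\end{lemma}

\begin{proof}
The maximum principle gives $|p|\le\|f\|t$. After odd reflection, $p$ is
harmonic for $|t|<\tau$ and bounded by $\tau\|f\|$. Its second
derivatives are therefore at most $C\|f\|/\tau$ for $|t|\le\tau/2$.
Since $\Phi_\tau f(t,\xi)=\int_0^1\partial_tp(rt,\xi)\,dr$, we obtain the
continuous extension and \eqref{eq:Phi}. For $f=e^{i\nu\xi}$ with
$\nu\ne0$,
\[
 \Phi_\tau f(t,\xi)=\frac{\tau\sinh(\nu t)}{t\sinh(\nu\tau)}\,e^{i\nu\xi},
\]
while $\Phi_\tau1=1$. This gives the multiplier. It also gives the
convergence for trigonometric polynomials, and hence for all $f$ by
density.
\end{proof}

\section{Rings of branch points}
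\label{sec:rings}

Give $(0,\infty)\times\T$ the complex coordinate $z=t+i\xi$.
A \emph{slit} is a segment $[c,b]\times\{\varphi\}$. Suppose that two
cylinders each carry a slit with the same range of $t$. To
\emph{cross-glue} the slits, cut along both and attach the left bank of
each to the right bank of the other, matching the values of $t$. Square
roots provide local coordinates at the endpoints.

Let $\mathcal S$ be a finite family of disjoint slits in
$(0,\tau)\times\T$. Take two copies of this cylinder and cross-glue the
two copies of each slit. The resulting surface $X(\mathcal S,\tau)$ is a
two-sheeted cover of the cylinder, branched over the endpoints of the
slits. A function on it is called even or odd according to its parity
under the conformal involution exchanging the sheets.

Fix the sequence in Theorem~\ref{thm:main} and put $b_j=2a_j$. For
$0<\lambda\le1$, we form a \emph{ring below $\lambda$} as follows.
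Choose $j_0$ with $b_{j_0}\le\lambda/2$, and let $j_1$ be the largest
index with $b_{j_0}+\dots+b_{j_1}\le2\pi$. This index exists because
$\sum b_j=\infty$, and
\begin{equation}\label{eq:ringsum}
 \pi\le\sum_{j=j_0}^{j_1}b_j\le2\pi.
\end{equation}
Divide $\T$ into arcs $I_j$, $j_0\le j\le j_1$, with lengths proportional
to $b_j$. Then $b_j\le|I_j|\le2b_j$. Let $\varphi_j$ be the midpoint of
$I_j$. Choose further terms $c_{j_0},\dots,c_{j_1}$ of the sequence
$(b_i)$, with distinct indices, all at most $b_{j_1}/4$. The ring
consists of the slits
\[
 [c_j,b_j]\times\{\varphi_j\},\qquad j_0\le j\le j_1.
\]
Its \emph{floor} is $\lambda'=\frac12\min_jc_j$, so the slits lie in
$2\lambda'\le t\le\lambda/2$. The rectangle
\[
 V_j=(c_j/2,\,3b_j/2)\times(\varphi_j-b_j/2,\,\varphi_j+b_j/2)
\]
lies in $\{\lambda'<t<\lambda\}$ and meets only the $j$th slit of the ring.

In the next two lemmas $X=X(\mathcal S,\tau)$, $\lambda\le\tau$, and the
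members of $\mathcal S$ meeting $\{\lambda'<t<\lambda\}$ are exactly the
slits of this ring.

\begin{lemma}\label{lem:decay}
There is an absolute constant $\kappa\in(0,1)$ with the following
property. If $q$ is an odd harmonic function on $X$ and $|q|\le\eta t$
for $t\le\lambda$, then $|q|\le\kappa\eta t$ for $t\le\lambda'$.
\end{lemma}

\begin{proof}
We may assume $\eta=1$. The function $|q|$ descends to a continuous
function on the cylinder. It is subharmonic away from the branch values
and vanishes at them, so it is subharmonic throughout. Hence $v=t-|q|$
is nonnegative and superharmonic on $(0,\lambda)\times\T$.

Put $z_j=b_j+i\varphi_j$. The disk $|z-z_j|<b_j/2$ lies in $V_j$, and
its center is its only branch value. Its preimage is thus a unit disk
with a coordinate $\zeta$ satisfying $z-z_j=b_j\zeta^2/2$. There
$q(0)=0$ and $|q|\le3b_j/2$. The Schwarz lemma for harmonic functions
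gives $|q|\le\frac4\pi\cdot\frac32b_j|\zeta|\le2b_j|\zeta|$. Taking
$|\zeta|\le1/8$, we find
\[
 v\ge b_j/2\qquad\text{for }|z-z_j|\le b_j/128.
\]

Remove the closed disk $|z-1|\le1/128$ from the rectangle
$(0,2)\times(-2,2)$. Let $W$ be harmonic in the remaining domain, with
boundary values $1$ on the circle and $0$ on the sides of the rectangle.
By the Hopf lemma and compactness, there is $c_*\in(0,1)$ such that
$W(t,\xi)\ge c_*t$ for $0<t\le1/2$ and $|\xi|\le1$.

Lift $v$ to the strip $(0,\lambda)\times\R$. Since $2b_j\le\lambda$, the
minimum principle compares $v$ with
$\frac12b_jW((z-i\varphi_j)/b_j)$ and yields
\[
 v\ge c_*t/2\qquad\text{for }0<t\le b_j/2,\quad|\xi-\varphi_j|\le b_j.
\]
These regions cover $(0,\lambda']\times\T$, because $|I_j|\le2b_j$ and
$\lambda'\le b_j/8$. Take $\kappa=1-c_*/2$.
\end{proof}

The preimage in $X$ of the $j$th slit is a closed analytic curve, which
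we denote by $\Gamma_j$.

\begin{lemma}\label{lem:slitflux}
If $w$ is harmonic on the preimage of $V_j$ and $|w|\le\eta t$ there,
then
\[
 \int_{\Gamma_j}|{*dw}|\le C\eta b_j.
\]
\end{lemma}

\begin{proof}
In the coordinate $\zeta$ used above, the part of $\Gamma_j$ with
$t\ge3b_j/4$ is a segment in $|\zeta|\le2^{-1/2}$. Since
$|w|\le3\eta b_j/2$ for $|\zeta|<1$, the interior gradient estimate
bounds its contribution by $C\eta b_j$. The same argument, in the disk
of radius $c_j/2$ about the other endpoint, bounds the contribution of
the part with $t\le5c_j/4$ by $C\eta c_j$.

For $5c_j/4\le t\le3b_j/4$, the open disk of radius $t/5$ about
$t+i\varphi_j$ lies in $V_j$ and contains no branch value. Both branches
of $w$ then have gradient at most $C\eta$ at its center. Integration in
$t$ finishes the proof.
\end{proof}

\section{Construction of the surface}
\label{sec:surface}

Set $\tau_1=\min\{b_1/2,1/4\}$. Given $\tau_n$, choose an integer
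$J_n\ge1$ and define $\sigma_n$ so that
\begin{equation}\label{eq:parameters}
 \kappa^{J_n}\le\tau_n^2,\qquad \sigma_n=\tau_n^3/J_n.
\end{equation}
Put $\lambda_{n,0}=\sigma_n$. For $i=1,\dots,J_n$, choose a ring below
$\lambda_{n,i-1}$, using only indices larger than $1$ and than all
indices used before. Call its floor $\lambda_{n,i}$. The union of these
$J_n$ rings is the \emph{$n$th layer} $\mathcal S_n$. Set
$\tau_{n+1}=\lambda_{n,J_n}$ and continue. The slits of $\mathcal S_n$
lie in $2\tau_{n+1}\le t\le\sigma_n/2$, and
\begin{equation}\label{eq:sizes}
 \tau_{n+1}\le\tau_n^3/J_n,\qquad \tau_n\le4^{-n},\qquad
 \sum_{k\ge n}\tau_k^2\le2\tau_n^2.
\end{equation}

Take two copies of $(0,\infty)\times\T$, indexed by $s=\pm1$, and write
their points as $(s,t,\theta)$. Let
\[
 \beta_n=1+\tfrac12+\dots+\tfrac1n.
\]
For every $n$ and every slit $[c,b]\times\{\varphi\}$ of $\mathcal S_n$,
cross-glue
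\begin{equation}\label{eq:gluing}
 [c,b]\times\{\varphi-\beta_n\}\text{ on the sheet }s=1
 \quad\text{to}\quad
 [c,b]\times\{\varphi+\beta_n\}\text{ on the sheet }s=-1.
\end{equation}
Also cross-glue the two rays $[b_1,\infty)\times\{0\}$. The part
$t>b_1$ becomes one cylinder of circumference $4\pi$. Close it with a
point $o$ at $t=\infty$, using the coordinate
$\zeta=e^{-(t+i\theta)/2}$ with $\theta$ taken modulo $4\pi$. The result
is a connected Riemann surface $R$.

The function $t$ is harmonic on $R\setminus\{o\}$ and equals
$-2\log|\zeta|$ near $o$. For $\varepsilon>0$ the set
$\{t\ge\varepsilon\}$ is compact, and $(t-\varepsilon)/2$ is the Green
function of $\{t>\varepsilon\}$ with pole $o$. Therefore $R$ is
hyperbolic and regular, and
\begin{equation}\label{eq:green}
 g(o,\cdot)=t/2.
\end{equation}
The form $d\theta$ is well defined and harmonic on $R\setminus\{o\}$.
We write $dA=dt\,d\theta$. The bands $\sigma_n\le t\le3\tau_n/2$ contain
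no slits.

Define the \emph{label} of a point $y=(s,t,\theta)$ by
\begin{equation}\label{eq:label}
 \ell(y)=\theta+s\beta_n\in\T\qquad\text{if }\tau_{n+1}<t\le\tau_n.
\end{equation}
By \eqref{eq:gluing}, identified points have the same label. Moreover,
the change of variable $\xi=\theta+s\beta_n$ identifies the part
$\sigma_{n+1}\le t<\tau_n$ of $R$ conformally with the corresponding
part of $X_n=X(\mathcal S_n,\tau_n)$.

\section{From harmonic quotients to the Martin boundary}
\label{sec:martin}

Fix $m\ge1$. Let $w$ be harmonic on $\{t<\tau_m\}\subset R$ and
continuous up to $t=\tau_m$, and suppose that
\begin{equation}\label{eq:quotient}
 u=w/t\quad\text{satisfies}\quad|u|\le M.
\end{equation}
For $n\ge m$, define functions on $\T$ by
\[
 u_n^s(\xi)=u(s,\tau_n,\xi-s\beta_n),\qquad
 F_n=\tfrac12(u_n^{+}+u_n^{-}),\qquad
 D_n=\tfrac12(u_n^{+}-u_n^{-}).
\]

\begin{lemma}\label{lem:layer}
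Let $n\ge m$ and $\tau_{n+1}\le t\le\tau_n$. Then
\begin{equation}\label{eq:layer}
 \bigl|u(s,t,\theta)-\Phi_{\tau_n}F_n(t,\theta+s\beta_n)\bigr|
 \le\kappa^i\|D_n\|+2M\tau_n^2/J_n
\end{equation}
holds with $i=0$, and also with every $i\le J_n$ such that
$t\le\lambda_{n,i}$. Furthermore,
\begin{equation}\label{eq:step}
 \Bigl|u_{n+1}^s(\xi)-P_{\tau_n}F_n\Bigl(\xi-\frac s{n+1}\Bigr)\Bigr|
 \le CM\tau_n^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_0$ be the harmonic function on $X_n$ that agrees with $w$ at
$t=\tau_n$ and vanishes at $t=0$. Then $|w_0|\le Mt$. On the part
$\sigma_{n+1}\le t\le\tau_n$ common to $R$ and $X_n$, the maximum
principle gives $|w-w_0|\le2M\sigma_{n+1}$. For $t\ge\tau_{n+1}$ it
follows from \eqref{eq:parameters} and \eqref{eq:sizes} that
\[
 |u-w_0/t|\le2M\sigma_{n+1}/\tau_{n+1}\le2M\tau_n^2/J_n.
\]

Write $w_0=p+q$ with $p$ even and $q$ odd. The function $p$ descends to
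the cylinder, where it is harmonic because the branch values are
removable. Its boundary values show that $p/t=\Phi_{\tau_n}F_n$.
The maximum principle gives $|q|\le\|D_n\|t$ on $X_n$. Applying
Lemma~\ref{lem:decay} to the first $i$ rings of $\mathcal S_n$ in turn,
we get $|q|\le\kappa^i\|D_n\|t$ for $t\le\lambda_{n,i}$. This proves
\eqref{eq:layer}.

Now take $t=\tau_{n+1}$, $i=J_n$, and $\theta=\xi-s\beta_{n+1}$. The
right side of \eqref{eq:layer} is at most $3M\tau_n^2$. By
\eqref{eq:Phi}, replacing $\Phi_{\tau_n}F_n(\tau_{n+1},\cdot)$ with
$P_{\tau_n}F_n$ costs at most $CM\tau_{n+1}/\tau_n\le CM\tau_n^2$. This
proves \eqref{eq:step}.
\end{proof}

Let $S_nf(\xi)=\frac12\bigl(f(\xi+1/n)+f(\xi-1/n)\bigr)$. Adding and
subtracting the two cases of \eqref{eq:step} gives
\begin{align}
 F_{n+1}&=S_{n+1}P_{\tau_n}F_n+e_n,\qquad\|e_n\|\le CM\tau_n^2,
 \label{eq:recF}\\
 \|D_{n+1}\|&\le\bigl\|F_n\bigl(\cdot+\tfrac2{n+1}\bigr)-F_n\bigr\|
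 +CM\tau_n^2.\label{eq:recD}
\end{align}
For $k\le n$, put $A_{k,n}=\prod_{i=k}^{n-1}S_{i+1}P_{\tau_i}$, with
$A_{n,n}$ the identity. Iterating \eqref{eq:recF}, we obtain
\begin{equation}\label{eq:duhamel}
 F_n=A_{m,n}F_m+\sum_{k=m+1}^nA_{k,n}e_{k-1}.
\end{equation}
Each $A_{k,n}$ is a contraction of $C(\T)$ with Fourier multiplier
\begin{equation}\label{eq:multiplier}
 \mu_{k,n}(\nu)=\prod_{i=k}^{n-1}
 \cos\Bigl(\frac{\nu}{i+1}\Bigr)\frac{\nu\tau_i}{\sinh(\nu\tau_i)}.
\end{equation}
For fixed $\nu$, the $i$th factor is $1+O(i^{-2})$. The product thus
converges as $n\to\infty$, and its limit tends to $1$ as $k\to\infty$.
By the density of trigonometric polynomials, there are contractions
$A_k$ such that, for every $f\in C(\T)$,
\begin{equation}\label{eq:strong}
 \lim_{n\to\infty}\|A_{k,n}f-A_kf\|=0,\qquad
 \lim_{k\to\infty}\|A_kf-f\|=0.
\end{equation}

\begin{proposition}\label{prop:limit}
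Under assumption \eqref{eq:quotient}, there is $F\in C(\T)$ such that
$u(y)-F(\ell(y))\to0$ uniformly as $t(y)\to0$. It satisfies
\begin{equation}\label{eq:near}
 \|F-A_mF_m\|\le CM\tau_m^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_{k\ge m}\|e_k\|\le CM\tau_m^2$. By \eqref{eq:duhamel},
\eqref{eq:strong}, and dominated convergence for series, $F_n$ converges
uniformly to
\[
 F=A_mF_m+\sum_{k>m}A_ke_{k-1}.
\]
This gives \eqref{eq:near}. Since $F$ is uniformly continuous,
\eqref{eq:recD} shows that $\|D_n\|\to0$. Lemma~\ref{lem:cylinder} gives
$\sup_{t,\xi}|\Phi_{\tau_n}F_n(t,\xi)-F(\xi)|\to0$. The first assertion
now follows from \eqref{eq:layer} with $i=0$.
\end{proof}

Given $x\in R$, choose $m$ with $\tau_m<t(x)$ and let
$w=2g(x,\cdot)$. By \eqref{eq:green}, the quotient $u$ is $K(x,\cdot)$.
It satisfies \eqref{eq:quotient} with $M=\max_{t=\tau_m}u$, as one sees
by applying the maximum principle to the Green functions of
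$\{t>\varepsilon\}$ and letting $\varepsilon\to0$. Denote the
corresponding function $F$ by $K^*(x,\cdot)$. Thus
\begin{equation}\label{eq:Kstar}
 K(x,y)-K^*(x,\ell(y))\longrightarrow0
 \quad\text{uniformly as }t(y)\to0.
\end{equation}
By Harnack's principle, $K^*(\cdot,\xi)$ is positive and harmonic, and
$K^*$ is continuous on $R\times\T$. Also $K^*(o,\xi)=1$.

\begin{lemma}\label{lem:unique}
If $\mu$ is a finite signed measure on $\T$ and
$\int K^*(x,\xi)\,d\mu(\xi)=0$ for all $x\in R$, then $\mu=0$.
\end{lemma}

\begin{proof}
Let $f\in C(\T)$ and $m\ge1$. Solve the Dirichlet problem on
$\{\tau_n<t<\tau_m\}$ with data $\tau_mf\circ\ell$ at $t=\tau_m$ and $0$
at $t=\tau_n$. The solutions are bounded in modulus by $\|f\|t$, so they
converge as $n\to\infty$ by the maximum principle. The limit $w$
satisfies \eqref{eq:quotient} with $M=\|f\|$, and $F_m=f$. Let
$F^{(m)}$ be the function that Proposition~\ref{prop:limit} assigns
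to it.

Choose a smooth function $\chi(t)$ equal to $1$ for $t\le\tau_m/2$ and
to $0$ for $t\ge3\tau_m/4$. Then $\chi w$ is smooth on $R$, and
$\rho=-\Delta(\chi w)/2\pi$ is supported in a compact band without
slits. We have
\[
 (\chi w)(y)=\int g(x,y)\rho(x)\,dA(x),
\]
because the difference of the two sides is harmonic on $R$ and tends to
zero with $t(y)$. Divide by $t(y)=2g(o,y)$, and let $t(y)\to0$ with
$\ell(y)=\xi$. This gives
\[
 F^{(m)}(\xi)=\frac12\int K^*(x,\xi)\rho(x)\,dA(x).
\]
Hence $\int F^{(m)}d\mu=0$ by Fubini's theorem. By \eqref{eq:near} and
\eqref{eq:strong}, $F^{(m)}\to f$ uniformly as $m\to\infty$. Therefore
$\int f\,d\mu=0$.
\end{proof}

\begin{proposition}\label{prop:martin}
The map $\xi\mapsto K^*(\cdot,\xi)$ is a homeomorphism of $\T$ onto the
Martin boundary, and every $K^*(\cdot,\xi)$ is minimal. A sequence $y_i$
with $t(y_i)\to0$ converges to the boundary point $\xi$ if and only if
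$\ell(y_i)\to\xi$.
\end{proposition}

\begin{proof}
A sequence leaves every compact set exactly when $t\to0$ along it, and
the label takes every value on each level $t=\tau_n$. By
\eqref{eq:Kstar} and the compactness of $\T$, the Martin boundary
consists of the functions $K^*(\cdot,\xi)$. These are distinct, by
Lemma~\ref{lem:unique} applied to $\delta_\xi-\delta_{\xi'}$. The map is
continuous, so it is a homeomorphism, and the convergence criterion
follows from \eqref{eq:Kstar}.

Suppose that $h$ is harmonic and $0\le h\le K^*(\cdot,\xi)$. Both $h$ and
$K^*(\cdot,\xi)-h$ are represented by positive measures on $\T$. By
Lemma~\ref{lem:unique}, the two measures add up to $\delta_\xi$. Thus $h$
is a multiple of $K^*(\cdot,\xi)$.
\end{proof}

\section{Flux through the slits for an arbitrary pole}
\label{sec:flux}

A Green line from a pole other than $o$ can cross the slits and so change
sheets. To bound the number of crossings, we need to know how fast $D_n$
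tends to zero. The following smoothing estimate supplies a rate on a
sequence of long blocks of layers.

\begin{lemma}\label{lem:smooth}
If $n\ge\tau_k^{-2}$ and $f\in C(\T)$, then $A_{k,n}f$ is Lipschitz with
constant at most $Ck\|f\|$.
\end{lemma}

\begin{proof}
It is enough to show that $\sum_\nu|\nu|\,|\mu_{k,n}(\nu)|\le Ck$. Every
factor in \eqref{eq:multiplier} has modulus at most one, and $n\ge2k$ by
\eqref{eq:sizes}.

Suppose first that $|\nu|\le n/2$, and put $d=\max\{k,|\nu|\}$. Then
$2d\le n$, so the product contains $\cos(\nu/i)$ for $d<i\le2d$. Since
$\cos r\le e^{-r^2/2}$ for $|r|\le1$,
\[
 |\mu_{k,n}(\nu)|\le e^{-\nu^2/(8d)}\le e^{-\nu^2/(8k)}+e^{-|\nu|/8}.
\]
These frequencies contribute at most $Ck$.

If $|\nu|>n/2$, then $|\nu|\tau_k\ge\sqrt{|\nu|/2}$. Keeping only the
factor $\nu\tau_k/\sinh(\nu\tau_k)$, we get
$|\mu_{k,n}(\nu)|\le C\exp(-\sqrt{|\nu|/8})$. These frequencies
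contribute at most $C$.
\end{proof}

Let $\Sigma_n\subset R$ be the union of the curves $\Gamma_j$ arising
from the layer $\mathcal S_n$, and put $N_r=\lceil\tau_r^{-2}\rceil$.

\begin{proposition}\label{prop:flux}
Let $x\in R$ and $G=g(x,\cdot)$, and choose $m$ with $\tau_m<t(x)$. Then
\[
 \sup_{r\ge m}\ \sum_{N_r<n\le2N_r}\int_{\Sigma_n}|{*dG}|<\infty.
\]
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:martin} with $w=2G$. Let $n\ge m$,
and consider the $j$th slit of the $i$th ring of $\mathcal S_n$. Its
rectangle $V_j$ lies in $\tau_{n+1}<t<\lambda_{n,i-1}$ and has diameter
at most $\sigma_n$. By \eqref{eq:Phi}, the oscillation of
$\Phi_{\tau_n}F_n$ on $V_j$ is at most
$CM\sigma_n/\tau_n=CM\tau_n^2/J_n$. Hence \eqref{eq:layer} gives a
constant $c$ such that
\[
 |w-ct|\le\bigl(\kappa^{i-1}\|D_n\|+CM\tau_n^2/J_n\bigr)\,t
\]
on the preimage of $V_j$.

The form ${*dt}$ vanishes along $\Gamma_j$, so subtracting $ct$ does not
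change $\int_{\Gamma_j}|{*dw}|$. Apply Lemma~\ref{lem:slitflux} to
$w-ct$. Sum over each ring using \eqref{eq:ringsum}, and then over
$i=1,\dots,J_n$. The result is
\begin{equation}\label{eq:layerflux}
 \int_{\Sigma_n}|{*dG}|\le C\bigl(\|D_n\|+M\tau_n^2\bigr).
\end{equation}

Now let $r\ge m$ and $n\ge N_r$. Lemma~\ref{lem:smooth} applies to
$A_{k,n}$ for all $k\le r$. In \eqref{eq:duhamel}, the first term and the
terms with $k\le r$ therefore add up to a function with Lipschitz
constant at most
\[
 CM\Bigl(m+\sum_{k>m}k\tau_{k-1}^2\Bigr)\le CMm.
\]
The remaining terms have total norm at most $CM\tau_r^2$. By
\eqref{eq:recD},
\[
 \|D_{n+1}\|\le CM\bigl(m/n+\tau_r^2\bigr)\le CMm/N_r.
\]
Insert this in \eqref{eq:layerflux} and sum over the $N_r$ layers of the
block. The sum is at most $CMm$, independently of $r$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
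Take the surface of Section~\ref{sec:surface}. Assertion (i) is contained
in Proposition~\ref{prop:martin}.

The critical points of $t$ are the endpoints of the glued slits and the
finite endpoint of the glued ray. Near each of them
$t=\mathrm{const}+\Rea\zeta^2$ in a local coordinate, so each is simple.
The values of $t$ at these points are terms of $(b_j)$ with distinct
indices. Together with \eqref{eq:green}, this proves (iv).

By \eqref{eq:green}, a Green line from $o$ keeps $s$ and $\theta$ fixed
while $t$ decreases. If it reaches a slit, it does so at a critical point
and ends there. A regular line therefore meets no slit, and its label at
the level $\tau_n$ is $\theta+s\beta_n$. Since $\beta_n\to\infty$ and
$\beta_{n+1}-\beta_n\to0$, these labels accumulate at every point of
$\T$. Proposition~\ref{prop:martin} gives (ii).

For (iii), fix $x\in R$, choose $m$ with $\tau_m<t(x)$, and let
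$\gamma_\alpha$ be the Green lines from $x$. Put
\[
 Z_r(\alpha)=\sum_{N_r<n\le2N_r}\#(\gamma_\alpha\cap\Sigma_n).
\]
By \eqref{eq:crossings} and Proposition~\ref{prop:flux}, the integrals
$\int Z_r\,d\alpha$ are bounded for $r\ge m$. Fatou's lemma shows that
$\liminf_rZ_r(\alpha)<\infty$ for almost every $\alpha$. On
$U=\{t<\tau_m\}$, the function $g(x,\cdot)$ is bounded and
$\|d\theta\|_{L^2(U)}^2=4\pi\tau_m$. Thus \eqref{eq:variation} gives
\begin{equation}\label{eq:finitevar}
 \int_{\gamma_\alpha\cap U}|d\theta|<\infty
\end{equation}
for almost every $\alpha$.

Fix a regular line $\gamma=\gamma_\alpha$ with both properties. There
are an integer $H$ and infinitely many $r$ with $Z_r(\alpha)\le H$. For
each such $r$, the line meets at most $H$ of the sets $\Sigma_n$ with
$N_r<n\le2N_r$. When $r$ is large we can therefore find $n_1,n_2$ with
\[
 N_r<n_1<n_2\le2N_r+1,\qquad n_2-n_1\ge\frac{N_r-H}{H+1},
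\]
such that $\gamma$ misses $\Sigma_n$ for $n_1\le n<n_2$.

Since $t\to0$ along $\gamma$, some subarc of $\gamma$ joins a point $y_1$
at the level $\tau_{n_1}$ to a point $y_2$ at the level $\tau_{n_2}$ and
stays between these levels. This subarc meets no slit, so it lies on a
single sheet $s$. By \eqref{eq:finitevar}, the variation of $\theta$ on
it tends to zero as $r\to\infty$. Hence
\[
 \ell(y_2)-\ell(y_1)=s(\beta_{n_2}-\beta_{n_1})+o(1)\pmod{2\pi}.
\]
For large $r$ in our sequence,
\[
 \frac1{3(H+1)}\le\frac{n_2-n_1}{2N_r+1}
 \le\beta_{n_2}-\beta_{n_1}\le1.
\]
So the label has no limit along $\gamma$. By
Proposition~\ref{prop:martin}, $\gamma$ has no limit in the Martin
compactification.
\end{proof}

\section{The convergence threshold and bounded harmonic functions}
\label{sec:complete}

Together with Hasumi's theorem, the construction determines which
sequences of critical values force convergence.

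\begin{corollary}\label{cor:threshold}
Let $a_1\ge a_2\ge\cdots>0$ tend to zero. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_ja_j<\infty$.
\item[(b)] Whenever $R$ is a regular hyperbolic Riemann surface, $o\in R$,
and the critical values of $g(o,\cdot)$, counted with multiplicity, form
a subsequence of $(a_j)$, almost every Green line from $o$ converges in
the Martin compactification.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) holds, every surface in (b) satisfies \eqref{eq:PW}, and Hasumi's
theorem applies. If (a) fails, Theorem~\ref{thm:main} provides a
counterexample to (b).
\end{proof}

We return to the surface of Section~\ref{sec:surface}. Integrals over a
level $t=\tau_n$ are taken over both sheets, of total length $4\pi$.

\begin{proposition}\label{prop:bounded}
For every bounded harmonic function $h$ on $R$, there is a unique
$f\in L^\infty(\T)$ such that
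\begin{equation}\label{eq:poisson}
 h(x)=\int_\T K^*(x,\xi)f(\xi)\,\frac{d\xi}{2\pi}.
\end{equation}
Moreover, $\int_{t=\tau_n}|h-f\circ\ell|^2\,d\theta\to0$.
\end{proposition}

\begin{proof}
Let $G=g(x,\cdot)$. For $\tau_n<t(x)$, Green's identity gives
\begin{equation}\label{eq:identity}
 h(x)=\frac1{2\pi}\int_{t=\tau_n}(h\,\partial_tG-G\,\partial_th)\,d\theta.
\end{equation}
If $t(y)=\tau_n$, the disk of radius $\tau_n/2$ about $y$ contains no
slit, and the label varies on it by at most $\tau_n+1/n$. By
\eqref{eq:Kstar}, the harmonic function $2G-K^*(x,\ell(y))\,t$ is
$o(\tau_n)$ on this disk. The gradient estimate gives
$2\partial_tG(y)-K^*(x,\ell(y))\to0$, uniformly on the level.

The function $h^2$ is bounded and subharmonic, so its Riesz measure has
a finite Green potential. In particular
$\int_{t<1}t|\nabla h|^2dA<\infty$. The sub-mean value inequality for
$|\nabla h|^2$ on the same disks yields
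\[
 \tau_n^2\int_{t=\tau_n}|\nabla h|^2d\theta
 \le C\int_{\tau_n/2<t<3\tau_n/2}t|\nabla h|^2dA\longrightarrow0.
\]
Since $G=O(t)$, the second term in \eqref{eq:identity} tends to zero.
Writing $f_n(\xi)=\frac12\sum_sh(s,\tau_n,\xi-s\beta_n)$, we conclude that
\[
 h(x)=\lim_{n\to\infty}\int_\T K^*(x,\xi)f_n(\xi)\,\frac{d\xi}{2\pi}.
\]
Every weak-star cluster point of $(f_n)$ thus satisfies
\eqref{eq:poisson}. By Lemma~\ref{lem:unique} there is only one such
function $f$, and $f_n\to f$ weak-star.

The case $h=1$ shows that $K^*(x,\xi)\,d\xi/2\pi$ is a probability
measure. Hence $h^2\le h_2$, where $h_2$ is given by \eqref{eq:poisson}
with $f^2$ in place of $f$. By \eqref{eq:identity} with $x=o$, the mean
of $h_2$ on the level $\tau_n$ is $h_2(o)=\int f^2\,d\xi/2\pi$. Therefore
\[
 \frac1{4\pi}\int_{t=\tau_n}|h-f\circ\ell|^2d\theta
 \le2\int_\T(f^2-f_nf)\,\frac{d\xi}{2\pi}\longrightarrow0.\qedhere
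\]
\end{proof}

\begin{corollary}\label{cor:fatou}
The bounded harmonic functions on $R$ form an infinite-dimensional space.
Each of them satisfies
\[
 \limsup_{t\to0}h=\sup_Rh,\qquad\liminf_{t\to0}h=\inf_Rh
\]
along almost every Green line from $o$.
\end{corollary}

\begin{proof}
Formula \eqref{eq:poisson} identifies the space with $L^\infty(\T)$.
Let $h$ correspond to $f$, and let $B\subset\T$ be countable and dense.
For $\beta\in B$, choose a subsequence along which $\beta_n\to\beta$ in
$\T$. By Proposition~\ref{prop:bounded}, along this subsequence
$h(s,\tau_n,\theta)\to f(\theta+s\beta)$ in $L^2$, and a further
subsequence converges almost everywhere. Thus, for almost every
$(s,\theta)$,
\[
 \limsup_{t\to0}h(s,t,\theta)\ge\sup_{\beta\in B}f(\theta+s\beta).
\]
The translates of a set of positive measure by a dense set cover almost
all of $\T$. The right side therefore equals $\esssup f$ almost
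everywhere, and $\esssup f\ge\sup_Rh$ by \eqref{eq:poisson}. Apply the
same argument to $-h$.
\end{proof}

\section{Further remarks}

The divergence of $\sum a_j$ is used only to complete the rings, in
\eqref{eq:ringsum}. A ring reduces the odd part of a harmonic function
by a fixed factor and adds a bounded amount to the series \eqref{eq:PW},
however close to the boundary it is placed. This is why every rate of
divergence suffices.

The example is consistent with the results of Godefroid and Maeda. By
\eqref{eq:variation}, a harmonic function with finite Dirichlet integral
has a limit along almost every Green line. Corollary~\ref{cor:fatou} then
shows that on $R$ every bounded harmonic function with finite Dirichlet
integral is constant.

For a pole other than $o$, the proof shows that the cluster set of almost
every Green line contains a nondegenerate arc. It does not show that the
cluster set is the whole circle. The surface has infinite genus, so
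Theorem~\ref{thm:main} answers the question for Riemann surfaces, and
hence for Green spaces in general. It makes no assertion about domains
in Euclidean space.

\appendix
\section{A check on the first Fourier mode}

The following calculation illustrates \eqref{eq:step} and is not used in
the proofs. Drop the error term and replace $P_{\tau_n}$ by the identity.
If $F_n(\xi)=r_n\cos\xi$ and $r_1=1$, then
\[
 u_{n+1}^s(\xi)=r_n\cos\Bigl(\xi-\frac s{n+1}\Bigr),\qquad
 r_{n+1}=r_n\cos\frac1{n+1},\qquad
 D_{n+1}(\xi)=r_n\sin\frac1{n+1}\,\sin\xi.
\]
The amplitudes decrease to $r_\infty=\prod_{n\ge2}\cos(1/n)>0$. The odd
part has size of order $1/n$, as in the proof of
Proposition~\ref{prop:flux}. Along the line with fixed $(s,\theta)$, the
value at the level $\tau_{n+1}$ is $r_n\cos(\theta+s\beta_n)$. Its
cluster set is $[-r_\infty,r_\infty]$, although the values converge
uniformly as functions of the label.

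\section*{Authorship and review status}

This paper was written by an AI system. It has not been refereed, and
the proofs have not been checked by machine.

\end{document}
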